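# Probing M5-branes with tetrahedron instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The K-theoretic partition function of D0-branes bound to intersecting D6-branes is a plethystic exponential, conjectured by Pomoni, Yan and Zhang and proved by Fasola and Monavari. We extend this formula to systems that also contain any number of D4-branes along the six coordinate two-planes of $\mathbb C^4$. The partition function is the product of the tetrahedron instanton partition function, one free tensor multiplet for each D4-brane, and a series in the Coulomb parameters. We compute every coefficient of this series by explicit contour integrals, exactly in the instanton counting parameter. For one D4-brane and one D6-brane, we prove that the coefficients are half-indices of the three-dimensional $\mathrm U(k)$ ADHM theory, as expected for $k$ M2-branes ending on an M5-brane. The same half-indices arise for all four orientations of the D6-brane. This gives a duality that shifts the $\Omega$-deformation parameters by the instanton counting parameter.

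## 1 Introduction

In the duality between type IIA superstring theory and M-theory, D0-brane charge is momentum along the eleventh direction. A sum over the number of D0-branes should therefore reorganize into a quantity in which the instanton counting parameter $p$ is geometric. The basic example is Nekrasov's formula for one D6-brane, proved by Okounkov, which reproduces the index of eleven-dimensional supergravity on $\mathbb C^5$ [1, 2].

Pomoni, Yan and Zhang extended this relation to tetrahedron instantons [3, 4]. For $n_a$ D6-branes transverse to the plane $\mathbb C_a\subset\mathbb C^4$, they conjectured

$$
\mathcal Z_{\vec n}=\mathtt{PE}\left[\frac{C\,[\![\Delta]\!]}{[\![\Delta^{1/2}p]\!]\,[\![\Delta^{1/2}p^{-1}]\!]}\right],\qquad
C=\frac{[\![q_1q_2]\!][\![q_1q_3]\!][\![q_2q_3]\!]}{\prod_{a=1}^4[\![q_a]\!]},\qquad \Delta=\prod_{a=1}^4q_a^{n_a}. \tag{1.1}
$$

Here $[\![x]\!]=x^{1/2}-x^{-1/2}$ and $\mathtt{PE}$ is the plethystic exponential. Fasola and Monavari proved (1.1) [5], and Kool and Rennemo proved its analogue for D8-branes [6].

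The inclusion of lower-dimensional branes was left open in [4]. D4-branes alone give Nekrasov's spiked instantons [7], recently constructed in algebraic geometry in [8]. Vertices with D2- and D4-brane boundary conditions have been studied through residue sums and wall-crossing [9–11]. To our knowledge, the sum over instantons has not been carried out for systems containing both D4-branes and D6-branes.

In this paper we carry it out for arbitrary numbers of branes in all six D4 stacks and all four D6 stacks. The result is

$$
\mathcal Z^{\rm pert}\,\mathcal Z=\mathcal Z_{\vec n}\;\Big(\prod_{i\in{\rm D4}}\mathcal Z^{\rm M5}_i\Big)\;\mathcal Z^{\rm M2}. \tag{1.2}
$$

The factor $\mathcal Z^{\rm pert}$ is independent of $p$, and $\mathcal Z_i^{\rm M5}$ is the index of a free tensor multiplet. The last factor is a series in ratios of Coulomb parameters. Each of its coefficients is a finite combination of integrals of theta functions and Pochhammer symbols, given in (5.5) and (6.9). The nomes are $p$ times monomials in the $q_a^{1/2}$. Without D4-branes, (1.2) reduces to (1.1).

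For one D4-brane and one D6-brane, we prove that the $k$th coefficient of $\mathcal Z^{\rm M2}$ is a monomial times

$$
\mathbb I_k(v;\mathfrak p)=\frac1{k!}\oint\ {\prod_{r,s=1}^{k}}{}'\ \frac{(z_{rs})_\infty(v_1v_2z_{rs})_\infty}{(v_1z_{rs})_\infty(v_2z_{rs})_\infty}\ \prod_{r=1}^k\frac{\theta(v_3z_r)}{(z_r)_\infty(v_1v_2/z_r)_\infty},\qquad v_1v_2v_3v_4=\mathfrak p. \tag{1.3}
$$

Throughout, $z_{rs}=z_r/z_s$, $(z)_\infty=\prod_{n\ge0}(1-\mathfrak p^nz)$ and $\theta(z)=(z)_\infty(\mathfrak p/z)_\infty$. The symbol $\oint$ includes the measure $\prod_r dz_r/2\pi\mathrm iz_r$, and a prime omits the vanishing factors $1-z_{rr}$. In (1.3), $|v_1|,|v_2|<1$ and all $z_r$ lie on one circle of radius between $|v_1v_2|$ and $1$.

The integral (1.3) is a Neumann half-index of the theory on $k$ M2-branes [12]. Its arguments $(v_1,\dots,v_4,\mathfrak p^{-1})$ turn out to be exactly the five weights of $\mathbb C^5$ in Nekrasov's formula. The closest statement we know is Okazaki's conjecture expressing the grand canonical index of M2-branes on $S^1\times S^2$ as a D0-D6 expectation value [13].

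The derivation builds on two existing ideas. The first is to change the sign of the Fayet–Iliopoulos parameter, which is the mechanism behind DT/PT correspondences [10, 14]. The second is to write averages over Young diagrams as traces of vertex operators [15–18].

The plan is as follows. Sections 2 and 3 define the system and its partition function. Section 4 removes the sum over plane partitions, and section 5 evaluates the remaining sum for each D4-brane. Section 6 derives (1.2) and (1.3) and compares them with M-theory. Section 7 lists open questions.

## 2 D0-D4-D6 brane system

We work on $\mathbb S^1_t\times\mathbb C^4\times\mathbb R$, with generic parameters $q_a$ satisfying $\prod_aq_a^{1/2}=1$. The table shows one brane of each kind. The other stacks are obtained by permuting the four planes.

| | $\mathbb S^1_t$ | $\mathbb C_1$ | $\mathbb C_2$ | $\mathbb C_3$ | $\mathbb C_4$ | $\mathbb R$ |
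|---|---|---|---|---|---|---|
| D0 | − | • | • | • | • | • |
| D4$_{12}$ | − | − | − | • | • | • |
| D6$_{123}$ | − | − | − | − | • | • |

We label the individual D4- and D6-branes by $i=1,\dots,N$, in any order, and give them independent Coulomb parameters $t_i$. A D6-brane $i$ is transverse to a plane $\mathbb C_{a_i}$. For a D4-brane along $\mathbb C_a\times\mathbb C_b$ we set $y_i=q_aq_bt_i$.

The theory on $k$ D0-branes is the $\mathcal N=2$ quantum mechanics combining the fields of [3] and [7]. With $V=\mathbb C^k$, its chiral fields span a vector space $R$ with components

$$
B_a\in q_a\,\mathrm{End}V,\qquad I_i\in t_i^{-1}V\quad(\text{all branes}),\qquad J_i\in y_iV^*\quad(\text{D4-branes}).
$$

For $a<b$ put $\mu_{ab}=[B_a,B_b]+\sum_{i\in{\rm D4}_{ab}}I_iJ_i$. Each Fermi multiplet comes with a pair of holomorphic functions $(s_+,s_-)$:

- The D0-D0 strings give $(\mu_{12},\mu_{34})$, $(\mu_{13},-\mu_{24})$ and $(\mu_{23},\mu_{14})$.
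- A D6-brane gives $(B_{a_i}I_i,0)$.
- A D4$_{ab}$-brane with transverse planes $c<d$ gives $(B_cI_i,\epsilon J_iB_d)$ and $(J_iB_c,-\epsilon B_dI_i)$, where $\epsilon=\epsilon_{abcd}$.
- Two D4-branes $i<j$ along complementary two-planes give $(J_iI_j,-\epsilon J_jI_i)$.

The Jacobi identity implies $\sum\mathrm{Tr}\,s_+s_-=0$. We denote by $\Lambda$ the representation in which $s_+$ takes values, and by $Z\subset R$ the locus $s_+=s_-=0$.

The data are *stable* if the $I_i$ generate $V$ under the $B_a$. They are *costable* if no nonzero $B$-invariant subspace is annihilated by all the $J_i$. The quotients of these open sets of $R$ by $\mathrm{GL}(V)$ are smooth varieties $M_k^+$ and $M_k^-$, projective over $R/\!/\mathrm{GL}(V)$. They correspond to the two signs of the Fayet–Iliopoulos parameter. Tetrahedron instantons live in $M_k^+$.

## 3 Instanton partition function

The Fermi multiplets define a two-periodic complex, exact away from $Z$,

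$$
\mathcal S_k=\big(\textstyle\bigwedge^\bullet\Lambda^*,\ \iota_{s_+}+s_-\wedge\big)\otimes(\det\Lambda/\det R)^{1/2}.
$$

Exchanging $s_+$ and $s_-$ on a summand of rank $m$ multiplies its class by $(-1)^m$. The Witten index is its equivariant Euler characteristic, and we define

$$
\mathcal Z^\pm=\sum_{k\ge0}(-p)^k\,\frac{\chi(M_k^\pm,\mathcal S_k)}{\chi(\mathrm{pt},\mathcal S_0)},\qquad \mathcal Z=\mathcal Z^+. \tag{3.1}
$$

The denominator removes the gauge-neutral Fermi multiplets.

By the localization theorem, these Euler characteristics are well-defined rational functions if the origin is the only torus-fixed point of $Z/\!/\mathrm{GL}(V)$. To check this, represent a fixed point by a closed orbit. It is the direct sum of a semisimple unframed part and a part that is both stable and costable. The first is a collection of points of $\mathbb C^4$, which must lie at the origin. The second splits under the torus of the $t_i$ into summands attached to single branes.

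A D6 summand has no $J$, so it vanishes by costability. On a D4 summand the transverse $B$'s commute with all $B_a$ and annihilate $I$, so they vanish by stability. What remains is a stable rank one ADHM datum, for which $J=0$ [19, Proposition 2.8]. This summand therefore vanishes too.

It is convenient to introduce the characters

$$
\mathbf P=\prod_{a=1}^4(1-q_a),\qquad \mathbf N_i=t_i^{-1}\prod_{c\ \text{transverse to}\ i}(1-q_c),
$$

and to let $^\vee$ invert all weights. In terms of the weights $u_r$ of $V$, the one-loop determinant is

$$
C^k\prod_{r<s}\mathtt{PE}[-\mathbf P u_r/u_s]\ \prod_{r,i}f_i(u_r),\qquad
f_i(u)=\delta_i^{-1/2}\,\mathtt{PE}[\mathbf N_iu]=\delta_i^{1/2}\,\mathtt{PE}[\mathbf N_i^\vee/u]. \tag{3.2}
$$

Here $\delta_i=q_{a_i}$ for a D6-brane and $\delta_i=1$ for a D4-brane, so that $\prod_i\delta_i=\Delta$. For D6-branes alone, (3.2) is the integrand of [4].

We need two single-brane cases with their signs: a D6-brane on $M_k^+$ and a D4-brane on $M_k^-$. Permuting the planes exchanges an even number of Fermi components, so we may take D6$_{123}$ and D4$_{12}$.

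In both cases (co)stability forces $B_4=0$ on $Z$. Near $Z$, the other fields thus define a point of their own smooth moduli space $M'$, of dimension $2k^2+k$ or $2k^2+2k$. The components of $s_\pm$ that are linear in $B_4$ form, up to signs, the infinitesimal gauge transformation of those fields by $B_4$. This map is injective, with cokernel $q_4TM'$. The remaining components form the differential of $\mathrm{Tr}\,B_3\mu_{12}$.

Moving all components linear in $B_4$ into $s_+$ takes $3k^2$ or $3k^2+2k$ exchanges. The Koszul resolution then eliminates $B_4$. After $\dim M'$ further exchanges, we obtain the symmetrized virtual structure sheaf $\widehat{\mathcal O}^{\rm vir}$ of the critical locus of $\mathrm{Tr}\,B_3\mu_{12}$. The total sign is $+1$ for the D6-brane and $(-1)^k$ for the D4-brane.

For the D6-brane the critical locus is $\mathrm{Hilb}^k(\mathbb C^3)$. Okounkov's theorem [2, section 3] states that $\sum_k(-p)^k\chi(\widehat{\mathcal O}^{\rm vir})$ is (1.1) with $\Delta=q_4$.

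For the D4-brane the critical locus is the smooth variety $\mathrm{Hilb}^k(\mathbb C^2)$, with obstruction bundle $q_3T$. From now on we write

$$
\kappa=q_1q_2,\qquad P=(1-q_1)(1-q_2),\qquad \mathbf K_\lambda=\sum_{(m,n)\in\lambda}q_1^{m-1}q_2^{n-1},\qquad \mathbf E_\lambda=1-P\,\mathbf K_\lambda .
$$

The fixed points are Young diagrams, with $V=y\mathbf K_\lambda$ and $T_\lambda=\mathbf K_\lambda^\vee+\kappa\mathbf K_\lambda-P\mathbf K_\lambda\mathbf K_\lambda^\vee$. Hence

$$
\mathcal Z^-=\sum_\lambda p^{|\lambda|}\zeta_\lambda,\qquad \zeta_\lambda=\prod_{w\in T_\lambda}\frac{[\![q_3w]\!]}{[\![w]\!]}. \tag{3.3}
$$

The weights of $T_\lambda$ come in pairs $w,\kappa/w$, so $\zeta_\lambda$ is symmetric under $q_3\leftrightarrow q_4$.

## 4 Connection with spiked instantons

We now show that, for any collection of branes,

$$
\mathcal Z=\mathcal Z_{\vec n}\,\mathcal Z^-. \tag{4.1}
$$

Let $\mathcal I(p)$ be defined as in (3.1), using gauge-invariant sections over the whole of $R$. Let $\Omega(p)$ be the same series with no D4- or D6-branes.

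Stratify $R$ by the dimension $k'$ of the subspace generated by the $I_i$. This is the instability stratification for $M_k^+$. The centre of a stratum consists of direct sums $V'\oplus V''$, with $V'$ stable and $V''$ unframed.

The nonabelian localization formula [20, 21] writes the Euler characteristic over $R$ as a sum of Euler characteristics over the spaces $M^+_{k'}\times[\mathrm{End}(V'')^4/\mathrm{GL}(V'')]$. It comes from filtering cohomology by supports in the strata. This filtration is natural and linear over the ring of invariants, so it applies to $\mathcal S_k$. Each term is the Euler characteristic of $\mathcal S_{k'}\boxtimes\mathcal S_{k''}$ times the contribution of the remaining modes,

$$
\prod_{u',u''}\mathtt{PE}[-\mathbf Pu''/u']\ \prod_{u'',i}f_i(u''),
$$

expanded around $u''=0$.

The centre of $\mathrm{GL}(V'')$ acts trivially on the base, so only the part of degree zero in $u''$ contributes. By (3.2), this part is the constant $\Delta^{-k''/2}$. The stratification for costability gives the same expression expanded around $u''=\infty$, with constant $\Delta^{k''/2}$. Therefore

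$$
\mathcal Z^+(p)\,\Omega(\Delta^{-1/2}p)=\mathcal I(p)=\mathcal Z^-(p)\,\Omega(\Delta^{1/2}p). \tag{4.2}
$$

The argument of $\mathtt{PE}$ in (1.1) equals $-C\sum_{k\ge1}[\![\Delta^k]\!]p^k$. For one D6-brane $\mathcal Z^-=1$, so Okounkov's theorem and (4.2) determine $\Omega=\mathtt{PE}[-Cp/(1-p)]$. Inserting this back into (4.2) proves (4.1).

Next we localize on $M_k^-$ with respect to the $t_i$. The fixed locus is a union of products of single-brane spaces, and only D4-branes can carry D0-branes. Each D4-brane contributes (3.3), and the interactions are read off from (3.2). Set $V_i=y_i\mathbf K_{\lambda_i}$ for a D4-brane, with the planes suitably relabelled, and $V_i=0$ for a D6-brane. Apart from powers of $\delta$, a pair $i<j$ contributes

$$
\mathtt{PE}\big[V_i\mathbf N_j+\mathbf N_i^\vee V_j^\vee-\mathbf PV_iV_j^\vee\big].
$$

We complete this expression to a product by defining

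$$
\mathbf C_i=\mathbf N_i-\mathbf PV_i^\vee,\qquad
\mathcal Z^{\rm pert}=\mathtt{PE}\Big[-\sum_{i<j}\frac{\mathbf N_i^\vee\mathbf N_j}{\mathbf P}\Big],\qquad
\mathfrak p_i=p\prod_{j<i}\delta_j^{1/2}\prod_{j>i}\delta_j^{-1/2}. \tag{4.3}
$$

As power series in $p$ and in the ratios $t_i/t_{i+1}$, we obtain

$$
\mathcal Z^{\rm pert}\mathcal Z=\mathcal Z_{\vec n}\sum_{\vec\lambda}\ \prod_{i\in\rm D4}\mathfrak p_i^{|\lambda_i|}\zeta_{\lambda_i}\ \mathtt{PE}\Big[-\sum_{i<j}\frac{\mathbf C_i^\vee\mathbf C_j}{\mathbf P}\Big]. \tag{4.4}
$$

For a D4$_{12}$-brane, $\mathbf C_i^\vee/\mathbf P=y_i\mathbf E_{\lambda_i}/P$.

## 5 The index of a D4-brane with sources

In (4.4), each D4-brane sees the other branes through two sources, coupled to $\mathbf E_\lambda$ and $\mathbf E_\lambda^\vee$. For arbitrary formal alphabets $X$ and $\bar X$, define

$$
\sum_\lambda\mathfrak p^{|\lambda|}\zeta_\lambda\ \mathtt{PE}\Big[-\frac{X\mathbf E_\lambda}{P}-\frac{\bar X\mathbf E^\vee_\lambda}{P^\vee}\Big]=\mathcal Z^{\rm M5}\,\Psi(X,\bar X), \tag{5.1}
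$$

where

$$
\mathcal Z^{\rm M5}=\mathtt{PE}\Big[\frac{[\![q_1q_3]\!][\![q_2q_3]\!]}{[\![q_1]\!][\![q_2]\!]}\,\frac{\mathfrak p}{1-\mathfrak p}\Big] \tag{5.2}
$$

is the index of the Kaluza–Klein modes of a free tensor multiplet [22]. Sums and signs of alphabets are always plethystic.

The answer involves two functions. The first carries the source and is independent of $\mathfrak p$:

$$
g_k(z;X)=\sum_{\nu\vdash k}m_\nu\Big[\frac X{1-q_2}\Big]\prod_\alpha\frac{(-1)^{\nu_\alpha}q_1^{\binom{\nu_\alpha}2}}{(q_1;q_1)_{\nu_\alpha}}\ \prod_{r<s}\frac{1-z_{rs}}{1-q_1z_{rs}}\prod_{r<s,\ r\not\sim s}\frac{1-\kappa z_{rs}}{1-q_2z_{rs}}. \tag{5.3}
$$

Here $m_\nu$ is the monomial symmetric function. The set $\{1,\dots,k\}$ is cut into consecutive blocks of sizes $\nu_1,\nu_2,\dots$, and $r\not\sim s$ means that $r$ and $s$ lie in different blocks. We write $\bar g_k$ for the same expression with $q_1,q_2$ inverted. The second function is

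$$
\Phi(z;q_1,q_2,q_3)=\prod_{r,s}\frac{(\mathfrak pz_{rs})_\infty(\mathfrak pq_1q_2z_{rs})_\infty}{(\mathfrak pq_1z_{rs})_\infty(\mathfrak pq_2z_{rs})_\infty}\ \prod_r\frac{\theta(q_3z_r)}{(z_r)_\infty(\mathfrak pq_1q_2/z_r)_\infty}. \tag{5.4}
$$

We claim that

$$
\boxed{\begin{aligned}\Psi(X,\bar X)=\sum_{k,l\ge0}\oint\!\!\oint\ &g_k(z;X)\,\Phi(z;q_1,q_2,q_3)\ \bar g_l(w;\bar X)\,\Phi(w;q_1^{-1},q_2^{-1},q_4^{-1})\\ &\times\prod_{r=1}^k\prod_{s=1}^l\frac{\theta(q_1q_3z_rw_s)\,\theta(q_2q_3z_rw_s)}{\theta(q_3z_rw_s)\,\theta(q_4^{-1}z_rw_s)}.\end{aligned}} \tag{5.5}
$$

The contours are circles with $|z_1|\ll\dots\ll|z_k|\ll1$ and $|w_1|\ll\dots\ll|w_l|\ll1$. Each integral is holomorphic for small $\mathfrak p$, and gives the part of $\Psi$ of bidegree $(k,l)$.

To prove (5.5), consider symmetric functions of an alphabet $Y$, with degree operator $L_0$. Let $H_\lambda$ be the modified Macdonald polynomials, with $H_\lambda[1-u]=\mathtt{PE}[-u\mathbf K_\lambda]$. Define

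$$
\tau_bF[Y]=F[Y+b],\qquad \mathsf V(a,b)=\mathtt{PE}[aY]\,\tau_b,
$$

$$
W=\mathsf V\Big(\frac{1-q_3}P,\ q_3^{-1}-\kappa\Big),\qquad D(z)=\mathsf V(-z^{-1},\,Pz).
$$

We use two known theorems, stated in these conventions.

1. The coefficient of $H_\lambda$ in $WH_\lambda$ is $\zeta_\lambda$. This is the diagonal case of the Carlsson–Nekrasov–Okounkov theorem [16].
2. The operator
$$
\frac{q_1^{\binom k2}}{(q_1;q_1)_k}\oint\ \prod_{r<s}\frac{1-z_{rs}}{1-q_1z_{rs}}\ :\!D(z_1)\cdots D(z_k)\!:
$$
acts on $H_\lambda$ with eigenvalue $e_k[\mathbf E_\lambda/(1-q_1)]$. This is Shiraishi's free field form of the Macdonald operators [23, 24].

The Cauchy identity gives

$$
\mathtt{PE}[-X\mathbf E_\lambda/P]=\sum_\nu(-1)^{|\nu|}\,m_\nu\Big[\frac X{1-q_2}\Big]\,e_\nu\Big[\frac{\mathbf E_\lambda}{1-q_1}\Big].
$$

Normal ordering $D(z)D(z')$ produces the factor $\omega(z/z')$, where

$$
\omega(z)=\mathtt{PE}[-Pz]=\frac{(1-z)(1-\kappa z)}{(1-q_1z)(1-q_2z)}.
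$$

It follows that

$$
\widehat G(X)=\sum_k\oint g_k(z;X):\!D(z_1)\cdots D(z_k)\!: \tag{5.6}
$$

acts on $H_\lambda$ with eigenvalue $\mathtt{PE}[-X\mathbf E_\lambda/P]$.

The substitution $Y\to-Y$, $q_a\to q_a^{-1}$ preserves each $H_\lambda$ up to a scalar. Apply it to (5.6) and put $z_r=1/(q_3w_{l+1-r})$. This reverses the order of the blocks in (5.3), which is harmless because the Macdonald operators commute. So $\mathtt{PE}[-\bar X\mathbf E_\lambda^\vee/P^\vee]$ is the eigenvalue of the operator $\widehat G'(\bar X)$ built in the same way from $\bar g_l(w;\bar X)$ and

$$
\bar D(w)=\mathsf V\big(q_3w,\ -P^\vee/(q_3w)\big).
$$

The left side of (5.1) is therefore $\mathrm{Tr}\,\mathfrak p^{L_0}\widehat G(X)\,W\,\widehat G'(\bar X)$. We evaluate it with the free boson trace formula

$$
\mathrm{Tr}\ \mathfrak p^{L_0}\,\mathsf V(a_1,b_1)\cdots\mathsf V(a_m,b_m)=\mathtt{PE}\Big[\sum_{r<s}b_ra_s+\frac{\mathfrak p}{1-\mathfrak p}\Big(1+\sum_{r,s}b_ra_s\Big)\Big].
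$$

At each order in $\mathfrak p$, this is a series in $z,w$ with bounded negative powers, so it can be integrated term by term. The terms involving only $W$, together with the constant, give (5.2). The contractions between different operators are

$$
\begin{aligned}
D(z),\,W:&\quad \mathtt{PE}\Big[\frac{(1-q_3)z-\mathfrak p(q_3^{-1}-\kappa)/z}{1-\mathfrak p}\Big]=\frac{\theta(q_3z)}{(z)_\infty(\mathfrak p\kappa/z)_\infty},\\
W,\,\bar D(w):&\quad \mathtt{PE}\Big[\frac{(1-q_4^{-1})w-\mathfrak p(q_4-\kappa^{-1})/w}{1-\mathfrak p}\Big]=\frac{\theta(w/q_4)}{(w)_\infty(\mathfrak p\kappa^{-1}/w)_\infty},\\
D(z),\,\bar D(w):&\quad \mathtt{PE}\Big[\frac{P\xi+\mathfrak pP^\vee/\xi}{1-\mathfrak p}\Big]=\frac{\theta(q_1\xi)\,\theta(q_2\xi)}{\theta(\xi)\,\theta(\kappa\xi)},\qquad \xi=q_3zw.
\end{aligned}
$$

The normal ordered product of the $D$'s contributes $\mathtt{PE}[-\mathfrak pP\sum_{r,s}z_{rs}/(1-\mathfrak p)]$, which is the first product in (5.4). The same holds for $\bar D$ with $q_1,q_2$ inverted. Multiplying these factors proves (5.5).

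## 6 Relating two counting problems

### 6.1 One D6-brane

Take a D4$_{12}$-brane followed by a D6-brane transverse to $\mathbb C_a$, and set $Q=y_1/t_2$. By (4.4) and (5.1), formula (1.2) holds with

$$
\mathfrak p=q_a^{-1/2}p,\qquad \mathcal Z^{\rm M2}=\Psi\big((1-q_a)Q,\,0\big).
$$

We prove that, for $|q_1|,|q_2|,|\mathfrak p|<1$ and every $a$,

$$
\boxed{\ \mathcal Z^{\rm M2}=\sum_{k\ge0}\gamma_{a,k}\,Q^k\ \mathbb I_k(v;\mathfrak p),\qquad v_a=\mathfrak pq_a,\qquad v_b=q_b\quad(b\ne a),\ } \tag{6.1}
$$

where

$$
\gamma_{1,k}=(-1)^kq_2^{\binom k2},\qquad\gamma_{2,k}=(-1)^kq_1^{\binom k2},\qquad\gamma_{3,k}=q_3^k,\qquad\gamma_{4,k}=q_4^k .
$$

In this range of $q_1,q_2$, the $z$-contours in (5.5) can be moved to one circle of radius $\rho$, with $|\kappa|<\rho<1$. Each term of $\Psi(X,0)$ is then holomorphic in the whole disc $|\mathfrak p|<1$. We may also replace $g_k$ by $G_k/k!$, where $G_k$ is the sum of $g_k$ over permutations of the variables. Write $G(X)=\sum_kG_k$.

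To a symmetric function $F$ of $k$ variables we attach the operator $\widehat F=\frac1{k!}\oint F:\!\prod_rD(z_r)\!:$. Composition of operators corresponds to the shuffle product

$$
F*F'=\sum_{A\sqcup A'}F(z_A)\,F'(z_{A'})\prod_{r\in A,\ s\in A'}\omega(z_{rs}).
$$

For fixed $k$, the operator $\widehat F$ determines $F$. Indeed, its action on $\mathtt{PE}[YY']$ gives the integrals of $F$ against all products of power sums of the $z_r^{\pm1}$, and these products span the symmetric Laurent polynomials. In particular,

$$
G(X)*G(X')=G(X+X'). \tag{6.2}
$$

**The cases $a=1,2$.** For $X=(1-q_2)x$, only $\nu=(k)$ contributes to (5.3). The Hall–Littlewood symmetrization formula [25, III (1.4)] gives

$$
G_k\big((1-q_2)x\big)=(-x)^kq_1^{\binom k2}\ {\prod_{r,s}}'\frac{1-z_{rs}}{1-q_1z_{rs}}. \tag{6.3}
$$

Multiplying by (5.4) produces the integrand of (1.3) at $v=(q_1,\mathfrak pq_2,q_3,q_4)$. This proves the case $a=2$. Both $D(z)$ and $\widehat G(X)$ are symmetric under $q_1\leftrightarrow q_2$, which gives $a=1$.

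**The cases $a=3,4$.** Now $G_k$ is not given by (6.3), and we will match the integrals rather than the integrands. There are three steps.

First, there is a third product formula:

$$
G_k\big((\kappa-1)x\big)=x^k\,{\prod_{r,s}}'\omega(z_{rs}). \tag{6.4}
$$

It follows from the triality of the shuffle algebra [24]. Put $q_0=\kappa^{-1}$, and multiply each function of $k$ variables by

$$
\kappa^{-\binom k2}\,{\prod_{r,s}}'\ \frac{(1-q_1z_{rs})(1-q_2z_{rs})}{1-z_{rs}}.
$$

The shuffle kernel becomes $-z_{rs}\prod_{b=0}^2(1-q_bz_{sr})/(1-z_{sr})$, which is symmetric in $q_0,q_1,q_2$. By (6.3), for $b=1,2$ the element $G((1-q_b)x)$ becomes

$$
\varepsilon_b(x)=\sum_k(-x)^kq_b^{-\binom k2}\prod_{r,s=1}^k(1-q_bz_{rs}).
$$

Equation (6.2) gives $\varepsilon_1(x)*\varepsilon_2(q_1x)=\varepsilon_2(x)*\varepsilon_1(q_2x)$. At each order in $x$ this is an identity of rational functions, so we may replace $q_1$ by $q_0$:

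$$
\varepsilon_0(x)*\varepsilon_2(q_0x)=\varepsilon_2(x)*\varepsilon_0(q_2x).
$$

Since $q_2^k\neq1$, this equation determines $\varepsilon_0$ recursively. By (6.2), the image of $G((1-q_0)x)$ also solves it, so the two agree. Undoing the rescaling and replacing $x$ by $\kappa x$ yields (6.4).

Second, there is a cyclicity property. Write $F^{[c]}=F\prod_r(1-c/z_r)$, an operation that respects $*$, and define

$$
\mathcal L(F)=\frac1{k!}\oint\frac{F\ \Phi(z;q_1,q_2,q_3)}{\prod_r(1-\kappa/z_r)},\qquad\text{so that}\qquad\Psi(X,0)=\mathcal L\big(G(X)^{[\kappa]}\big).
$$

If $F$ has $k$ variables and is invariant under their common rescaling, then

$$
\mathcal L\big(F^{[\kappa]}*F'\big)=q_3^{-k}\,\mathcal L\big(F'*F^{[1]}\big). \tag{6.5}
$$

To see this, note that on the left a variable $z$ of $F$ and a variable $z'$ of $F'$ interact through

$$
\mathtt{PE}\Big[-P\,\frac{z/z'+\mathfrak pz'/z}{1-\mathfrak p}\Big],
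$$

which is regular for $|\mathfrak p|\le|z/z'|\le1$. The factor depending on $z$ alone is $\phi(z)=\theta(q_3z)/[(z)_\infty(\mathfrak p\kappa/z)_\infty]$, which is regular for $|\mathfrak p|\rho\le|z|\le\rho$. We can therefore rescale all variables of $F$ by $\mathfrak p$ without crossing a pole. This exchanges $z$ and $z'$ in the interaction, and

$$
\phi(\mathfrak pz)=q_3^{-1}\,\frac{1-1/z}{1-\kappa/z}\,\phi(z).
$$

Equation (6.5) follows.

Third, we use the five-term relation of Garsia and Mellit [26]. Let $\mathsf D_x$ act on $H_\lambda$ by $\mathtt{PE}[-x\mathbf K_\lambda]$. The relation states that $\mathsf D_x^{-1}\tau_c\mathsf D_x\tau_c^{-1}=\nabla^{-1}\tau_{cx}\nabla$, where $\nabla H_\lambda=(-1)^{|\lambda|}\det(\mathbf K_\lambda)H_\lambda$. We only need that this is an operator $U(cx)$ depending on the product $cx$. Since $\widehat G(-x)$ is a scalar multiple of $\mathsf D_x$,

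$$
\tau_\kappa\widehat G(-x)\tau_\kappa^{-1}=\widehat G(-x)\,U(\kappa x),\qquad \tau_1\widehat G(\kappa x)\tau_1^{-1}=U(\kappa x)^{-1}\,\widehat G(\kappa x).
$$

Conjugation by $\tau_c$ multiplies $D(z)$ by $1-c/z$. The product of the last two equations therefore gives, order by order in $x$,

$$
G(-x)^{[\kappa]}*G(\kappa x)^{[1]}=G\big((\kappa-1)x\big). \tag{6.6}
$$

Now take $a=4$ and $x=q_4Q$, so that $(1-q_4)Q=\kappa q_3x-x$. Using (6.2), (6.5) and (6.6) in turn,

$$
\mathcal Z^{\rm M2}=\mathcal L\big(G(\kappa q_3x)^{[\kappa]}*G(-x)^{[\kappa]}\big)=\mathcal L\big(G(-x)^{[\kappa]}*G(\kappa x)^{[1]}\big)=\mathcal L\big(G((\kappa-1)x)\big).
$$

By (6.4), the right side is $\sum_kx^k\,\mathbb I_k$ at $v=(q_1,q_2,q_3,\mathfrak pq_4)$.

Finally, $\Psi$ is symmetric under $q_3\leftrightarrow q_4$. The substitution $z_r\to v_1v_2/z_r$ shows that $\mathbb I_k$ is symmetric under $v_3\leftrightarrow v_4$. This gives $a=3$ and completes the proof of (6.1).

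**Comparison with M-theory.** One D6-brane lifts to $\mathbb C^5$ with weights $q_b$ $(b\neq a)$ and $q_a^{1/2}p^{\pm1}$ [1, 4]. These are precisely $v_1,\dots,v_4$ and $\mathfrak p^{-1}$. The D4-brane lifts to an M5-brane that meets the plane of weight $\mathfrak p^{-1}$ in a circle, and M2-branes can wrap the disc bounded by it. The integral $\mathbb I_k$ is the index of the $\mathrm U(k)$ ADHM theory on that disc, with Neumann boundary conditions and one fundamental boundary Fermi multiplet.

This picture does not refer to a choice of M-theory circle, and (6.1) confirms its consequence. Let $\mathcal Z^{\rm M2}_{a,k}$ be the coefficient of $Q^k$. For $|q_1|<1$ and $|q_2|<|\mathfrak p|<1$,

$$
\gamma_{4,k}^{-1}\,\mathcal Z^{\rm M2}_{4,k}(q_1,q_2,q_3,q_4;\mathfrak p)=\gamma_{2,k}^{-1}\,\mathcal Z^{\rm M2}_{2,k}(q_1,q_2/\mathfrak p,q_3,\mathfrak pq_4;\mathfrak p). \tag{6.7}
$$

On the left the D4-brane lies inside the D6-brane, while on the right they share only $\mathbb C_1$. The identity mixes all instanton numbers.

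### 6.2 Intersecting D4- and D6-branes

We return to an arbitrary configuration. Attach to each brane two alphabets $X_i,\bar X_i$, with power sums $X_i^{(\ell)},\bar X_i^{(\ell)}$, and the amplitude

$$
\mathcal A_i=\begin{cases}\Psi(y_iX_i,\ \bar X_i/y_i)&i\in{\rm D4},\\[2pt] \mathtt{PE}\big[-(X_i\mathbf N_i^\vee+\bar X_i\mathbf N_i)/\mathbf P\big]&i\in{\rm D6}.\end{cases} \tag{6.8}
$$

For a D4-brane, $\Psi$ and $\mathcal Z_i^{\rm M5}$ are (5.5) and (5.2) with nome $\mathfrak p_i$, and with $q_1,q_2$ standing for its two worldvolume weights.

In both cases, $\mathcal A_i$ is the normalized average of $\mathtt{PE}[-(X_i\mathbf C_i^\vee+\bar X_i\mathbf C_i)/\mathbf P]$. The operator $-\ell\,\partial/\partial X_i^{(\ell)}$ inserts the $\ell$th power sum of $\mathbf C_i^\vee/\mathbf P$, and $-\ell\,\partial/\partial\bar X_j^{(\ell)}$ inserts that of $\mathbf C_j/\mathbf P$. Hence (4.4) becomes (1.2), with

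$$
\boxed{\ \mathcal Z^{\rm M2}=\exp\Big(-\sum_{i<j}\sum_{\ell\ge1}\ell\prod_{a=1}^4(1-q_a^\ell)\,\frac{\partial^2}{\partial X_i^{(\ell)}\,\partial\bar X_j^{(\ell)}}\Big)\prod_{i=1}^N\mathcal A_i\ \Bigg|_{X=\bar X=0}.\ } \tag{6.9}
$$

Each derivative pair carries a factor $(t_i/t_j)^\ell$. Every coefficient is therefore a finite sum of products of the integrals (5.5), and no sum over instantons remains.

The formula is simplest for one D4$_{12}$-brane placed before an arbitrary tetrahedron configuration. Then $\mathfrak p=\Delta^{-1/2}p$ and

$$
\mathcal Z=\mathcal Z_{\vec n}\ \mathcal Z^{\rm M5}\ \mathtt{PE}\Big[\frac XP\Big]\sum_{k\ge0}\oint g_k(z;X)\,\Phi(z;q_1,q_2,q_3),\qquad X=\sum_{j\in\rm D6}(1-q_{a_j})\frac{y_1}{t_j}. \tag{6.10}
$$

As a check, the $q$-binomial theorem and the $q$-Gauss sum evaluate the term $k=1$ as

$$
-\frac XP\ \frac{(\mathfrak p/q_3)_\infty(\mathfrak p/q_4)_\infty}{(\mathfrak pq_1)_\infty(\mathfrak pq_2)_\infty}=-\frac XP+\mathfrak p\,\zeta_{(1)}X+O(\mathfrak p^2).
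$$

On the other hand, the residues of (3.2) at $u=t_i$ give the one-instanton term $-pC[\![\Delta]\!]+\mathfrak p\,\zeta_{(1)}\mathtt{PE}[X]$. The two agree to first order in $X$.

The nomes also have a geometric meaning. Number the D6-branes in order by $\alpha$, and set $\mathfrak p_{(\alpha)}=p\,\Delta^{-1/2}q_{a_1}\cdots q_{a_\alpha}$. The decomposition of $\mathcal Z_{\vec n}$ in [4] assigns to the $\alpha$th D6-brane a copy of $\mathbb C^5$ with weights

$$
q_b\quad(b\ne a_\alpha),\qquad \mathfrak p_{(\alpha)},\qquad \mathfrak p_{(\alpha-1)}^{-1}.
$$

These are the weights of a chain of rational curves joining consecutive fixed points. By (4.3), a D4-brane between the D6-branes $\alpha$ and $\alpha+1$ has nome $\mathfrak p_{(\alpha)}$, as expected for an M5-brane wrapping a circle in the corresponding curve.

In this reading, $k$ and $l$ in (5.5) count M2-branes ending on the two sides of the M5-brane. The theta functions coupling them have the form of the bifundamental multiplets of M-strings [27]. This interpretation played no role in the derivation.

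## 7 Conclusions and open questions

We have extended the closed form of the tetrahedron instanton partition function to arbitrary intersecting D4- and D6-branes. The supergravity factor is unchanged, each D4-brane adds a tensor multiplet, and the dependence on the Coulomb parameters is given by (5.5) and (6.9), exactly in $p$. For one brane of each kind, we identified every coefficient with a half-index of M2-branes and proved the duality (6.7).

For several D6-branes, we have not compared (6.9) with an independent count of open membranes. Such a count would require a version of the Nekrasov–Okounkov membrane index [28] with M5-brane boundary conditions.

The duality (6.7) concerns the membrane factor only. The tensor multiplet factor (5.2) is not invariant under the same shift, and it would be useful to derive this difference, together with the monomials $\gamma_{a,k}$, from eleven dimensions. It would also be interesting to include the D2-branes of [11], and to see whether gluing two copies of (6.1) leads to Okazaki's conjecture [13].
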